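\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,bm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Sl}{\mathbb S}
\newcommand{\Hd}{\mathcal H^{d-1}}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\rb}{r_{\rm b}}
\newcommand{\rc}{r_{\rm c}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\step}[2]{\smallskip\noindent\underline{Step #1}. (#2)}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Per}{Per}

\begin{document}

\title[Crystals with voids without a reference lattice]{From particle systems without a reference lattice to linearized continuum models for crystals with voids}
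\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider identical particles in $\R^d$, $d\ge2$, with a frame-indifferent many-body energy. There is no reference lattice and no regularization of interfaces, so that voids, cracks, grains and dislocations may all form. Let $\eps$ be the interatomic distance and $\delta$ the strain at which elastic and surface energy balance. If $\delta\ll\eps$, we prove compactness and $\Gamma$-convergence, grain by grain, to the relaxed energy of linearly elastic solids with voids. This range is sharp. If $\delta$ is proportional to $\eps$, the $\Gamma$-limit is a new functional, in which the displacement takes values in a torus and cavities may carry Burgers vectors. If $\delta\gg\eps$, every smooth boundary displacement can be accommodated at vanishing cost.
\end{abstract}

\maketitle

\section{Introduction}

The shape of a cavity in a loaded crystal results from a competition between elastic and surface energy. The standard description, one of the basic models for \emph{stress driven rearrangement instabilities}, assigns to a void $E\subset\Omega$ and a displacement $u$ the energy
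\begin{equation}\label{eq:classical}
\frac12\int_{\Omega\setminus E}\mathbb Ce(u):e(u)\dd z+\int_{\partial E}\varphi(\nu_E)\dd\Hd ,
\end{equation}
see for instance \cite{FFLM}. In its relaxation, voids may collapse to cracks, which are charged twice. The relaxed energy was found in \cite{BCS} for densities controlling the full gradient, and by {\sc Crismale and Friedrich} \cite{CF} in linear elasticity.

Atomistic derivations of \eqref{eq:classical} are due to {\sc Kreutz and Piovano} \cite{KP} for planar films, and to {\sc Friedrich, Kreutz and Zemas} \cite{FKZ} for general voids in three dimensions. The latter work builds on \cite{Schmidt}, and adds a discrete curvature penalty in order to use the rigidity estimate of \cite{FKZ2}. In both papers the atoms are labelled by the sites of a fixed lattice and keep their neighbors. Slip, dislocations and new grains are thus excluded by assumption.

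Without a reference lattice, surface energies have been derived for \emph{rigid} interactions: see \cite{AFS} for single crystals, and {\sc Friedrich, Kreutz and Schmidt} \cite{FKS} and {\sc Kreutz and Ziereis} \cite{KZ} for polycrystals. These limits contain no elastic energy. Elastic Hamiltonians without a reference configuration were studied in \cite{LM,LW}. To our knowledge, it has remained open whether a particle system which is free to rearrange obeys \eqref{eq:classical}.

We answer this question for energies of the form
\begin{equation}\label{eq:intro}
\E_\eps(X)=\sum_{x\in X}\Big(\delta^{-2}\eps^d\,W(\text{neighborhood of }x)+\eps^{d-1}(\text{bonds missing at }x)\Big).
\end{equation}
Here $X\subset\R^d$ is an unlabelled set of points, and $W$ measures the distance of a neighborhood from a subset of a rotated copy of a lattice $\Lambda$. The two terms and their scalings are those of \cite{FKZ}, but the labels and the curvature term are absent. The answer depends on $\lambda=\lim\eps/\delta$, the size of a Burgers vector in units of the typical displacement.
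\begin{itemize}
\item[(a)] If $\lambda=\infty$, configurations of bounded energy split into grains. Each grain selects a reference lattice and follows the Cauchy-Born rule. The $\Gamma$-limit is the sum over the grains of the relaxation of \eqref{eq:classical}, where $\varphi$ is the broken-bond surface tension of $\Lambda$.
\item[(b)] If $0<\lambda<\infty$, the same holds, but the limiting displacement takes values in the torus $\R^d/\lambda\Lambda$. Slip by lattice vectors is free, and the displacement may wind around a void or a crack. The limit therefore includes the hollow dislocation cores of {\sc Frank} \cite{Frank} and the wedge cracks of {\sc Stroh} \cite{Stroh}.
\item[(c)] If $\lambda=0$, a layer of dislocations absorbs any smooth boundary displacement at vanishing cost. This includes the scaling $\delta\sim\sqrt\eps$ of Lennard-Jones-type springs, for which the reference lattice in \cite{FKZ} is therefore an essential constraint.
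\end{itemize}
In particular, the limiting minimum values are those of the classical model, for all data, only in case (a). The potential wells in \eqref{eq:intro} have relative width $\delta/\sqrt\eps$. For $n$ particles, the threshold is thus a width of order $n^{-1/(2d)}$.

Scalar analogues of the functional in (b), of Mumford-Shah type for $\mathbb S^1$-valued maps in the plane, were proposed as models for screw dislocations in \cite{DSV,CDS}. Our results have two limitations. We use many-body terms to enforce local order, so that pure pair potentials are not covered. In case (c) we prove the stated upper bound, but do not identify the $\Gamma$-limit.

The main difficulty is that a configuration does not come with a deformation. Its displacement is defined only modulo the lattice, and no real-valued lifting with controlled jump set is available. Hence the Korn-Poincar\'e inequality of \cite{CCF} and the $GSBD$ theory of \cite{DalMaso,CCdensity,CCcompact} cannot be applied. The proof rests on three ingredients. The first is a Korn-Poincar\'e inequality for torus-valued maps (Theorem \ref{thm:KP}). It combines the classical proof that strain-free maps are rigid with the self-correction argument from the linearity test of {\sc Blum, Luby and Rubinfeld} \cite{BLR}. The second is a telescoping argument over all scales, which shows that the lattice orientation is within $C\sqrt\delta$ of a field of total variation $C\sqrt\delta$ (Proposition \ref{prop:rot}). This takes the place of geometric rigidity. The third is a discrete chain rule for the phases of the particles (Lemma \ref{lem:chain}), modelled on the characterization of $SBV$ in \cite{Ambrosio}. It identifies the strain, and its one-sided form gives the sharp surface energy. The use of a separate frame for each piece is borrowed from \cite{Friedrich}, and the preliminary deletion of badly coordinated particles from \cite{FKS,KZ}.

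Section \ref{sec:setting} contains the model and the results. Torus-valued displacements are studied in Section \ref{sec:torus}. We prove compactness in Section \ref{sec:comp} and the Cauchy-Born rule in Section \ref{sec:CB}. The lower and upper bounds follow in Sections \ref{sec:lower} and \ref{sec:upper}.

\subsection*{Notation}
We fix a lattice $\Lambda\subset\R^d$ with $\xi\cdot\xi'\in\Z$ for all $\xi,\xi'\in\Lambda$. Its number of points per unit volume is $\varrho$. Its dual lattice $\Lambda^*\supset\Lambda$ has a basis $k_1,\dots,k_d$, and $q\in\mathbb N$ satisfies $q\Lambda^*\subset\Lambda$. We let $G=\{R\in SO(d)\colon R\Lambda=\Lambda\}$ and $d_G(R,R')=\min_{S\in G}|RS-R'|$.

For $\lambda\in(0,\infty)$ we set $\T_\lambda=\R^d/\lambda\Lambda$ and $\Sl_\lambda=\R/\lambda\Z$, while $\T_\infty=\R^d$ and $\Sl_\infty=\R$. In these groups $|\cdot|$ is the distance from $0$. For $k\in\Lambda^*$ and $u\in\T_\lambda$, the product $k\cdot u\in\Sl_\lambda$ is well defined.

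Rigid motions are maps $Rz+b$ with $R\in SO(d)$, and infinitesimal rigid motions are maps $Az+b$ with $A$ skew-symmetric. For two rigid images of $\eps\Lambda$ we use the metric
$$\mathsf d(L,L')=\min\{|R-I|+|b|\colon RL+b=L'\}.$$
If $Q$ is a cube of side $r$ and center $z$, then $Q^N$ is the ball $B_{Nr}(z)$, and $\hat Q=Q^{4\rb}$ with $\rb$ fixed below. Sets of parallel lines are measured by $\Hd$ on the orthogonal hyperplane. The points of density one of a set $P$ form $P^1$, and $\Per_\varphi(P)=\int_{\partial^*P}\varphi(\nu_P)\dd\Hd$. Subsequences are not relabelled.

\section{Setting and main results}\label{sec:setting}

\subsection{Admissible configurations}
Let $\Omega\subset\R^d$ be bounded, open, and star-shaped with respect to a ball centered at $0$. Let $\bar u\in C_c^\infty(\R^d;\R^d)$, and let $\delta=\delta_\eps\to0$. We write
$$\lambda_\eps=\eps/\delta,\qquad\alpha=\delta/\sqrt\eps .$$
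A set $X\subset\R^d$ is \emph{admissible} if its points have mutual distance at least $\eps/2$ and
$$X\setminus\Omega=\{x\in\R^d\setminus\Omega\colon x-\delta\bar u(x)\in\eps\Lambda\}.$$
Nothing else is prescribed in $\Omega$. We fix a bond range $\rb$ larger than $\sqrt d$ and than the covering radius of $\Lambda$. We also fix a cell radius $\rc>3\rb$ which is not the length of a lattice vector. The neighborhood of $x\in X$ and the perfect neighborhood are
$$Y_x=\{(y-x)/\eps\colon y\in X,\ 0<|y-x|<\rc\eps\},\qquad\mathcal N=\Lambda\cap B_{\rc}\setminus\{0\}.$$

\subsection{The surface energy}
Let $c\colon(0,\infty)\to[0,\infty)$ be bounded, zero on $[\rb,\infty)$, and constant near each of the lengths $|\xi|$, $\xi\in\Lambda\setminus\{0\}$. We put $c_\xi=c(|\xi|)$, $V=\{\xi\colon c_\xi>0\}$ and $c_*=\sum_{\xi\in V}c_\xi$. A set $V'\subset V$ is \emph{determining} if every $R\in SO(d)$ with $RV'\subset\Lambda$ belongs to $G$. We assume:
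\begin{itemize}
\item[(V)] $V$ generates $\Lambda$, and every $V'\subset V$ with $\sum_{\xi\in V'}c_\xi>c_*/2$ is determining.
\end{itemize}
No nonzero skew matrix vanishes on a determining set $V'$, because $G$ is finite. By compactness it follows that
\begin{equation}\label{eq:det}
d_G(R,I)\le C\max_{\xi\in V'}\dist(R\xi,\Lambda)\quad\text{for all }R\in SO(d).
\end{equation}

\subsection{The elastic cell energy}
The misfit of a neighborhood is
$$m(Y)=\min_{R\in SO(d)}\max_{y\in Y}\dist(y,R\Lambda),\qquad m(\emptyset)=0.$$
The cell energy $W\ge0$ satisfies:
\begin{itemize}
\item[(W1)] $W(RY)=W(Y)$ for all $R\in SO(d)$;
\item[(W2)] $W(Y)\le Cm(Y)^2$ for all $Y$, and $W(Y)\ge m(Y)^2/C$ whenever $\sum_{y\in Y}c(|y|)>c_*/2$;
\item[(W3)] $W(\{\xi+v_\xi\colon\xi\in\mathcal N\})=\frac12\mathcal Q(v)+o(|v|^2)$ for a quadratic form $\mathcal Q$.
\end{itemize}
The total energy is
\begin{equation}\label{eq:energy}
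\E_\eps(X)=\eps^{d-1}\sum_{x\in X}\Big(c_*-\sum_{y\in Y_x}c(|y|)+\min\{\alpha^{-2}W(Y_x),K\}\Big).
\end{equation}
Only finitely many terms are nonzero. Here $K\in[K_0,\infty]$, where $K_0=1+2\sup_Y\sum_{y\in Y}c(|y|)$ is finite because of the minimal distance. The choice $K=\infty$ gives \eqref{eq:intro}. For finite $K$ the energy of a disordered particle is bounded.

\subsection{The continuum limit}
We define the elasticity tensor and the surface tension by
$$\mathbb Ce:e=\varrho\,\mathcal Q\big((e\xi)_{\xi\in\mathcal N}\big),\qquad\varphi(\nu)=\varrho\sum_{\xi\in V}c_\xi(\xi\cdot\nu)^+ .$$

\begin{definition}[Displacements]\label{def:space}
Let $\lambda\in(0,\infty]$. A measurable map $u\colon\R^d\to\T_\lambda$ belongs to $GSBD^2(\T_\lambda)$ if there is $e(u)\in L^2(\R^d;\R^{d\times d}_{\rm sym})$ with the following property for each $k\in\Lambda^*\setminus\{0\}$. On almost every line $\ell$ parallel to $k$, the function $k\cdot u$ is locally absolutely continuous apart from a finite set $J_\ell$ of jumps, with $\partial_k(k\cdot u)=e(u)k\cdot k$, and the measure $\sigma_k(B)=\int\#(J_\ell\cap B)\dd\ell$ is finite.
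\end{definition}

As usual, $z\in J_u$ if $u(z+r\,\cdot)$ converges locally in measure, as $r\to0$, to two distinct constants $u^\pm(z)$ on the two sides of a hyperplane, whose normal is $\nu_u(z)$. For a set $P$ of finite perimeter and $u\in GSBD^2(\T_\lambda)$ vanishing outside $P$, we set
\begin{equation}\label{eq:limit}
\F_\lambda(u,P)=\frac12\int_P\mathbb Ce(u):e(u)\dd z+\Per_\varphi(P)+2\int_{J_u\cap P^1}\varphi(\nu_u)\dd\Hd .
\end{equation}
For other measurable $u$ we set $\F_\lambda(u,P)=\infty$.

\begin{definition}[Polycrystals]
A \emph{polycrystal} is a finite or countable family $\mathbf u=(R_j,P_j,u_j)_{j\ge0}$ such that $R_j\in SO(d)$, the grains $R_jP_j$ are pairwise disjoint, $\sum_j\Hd(\partial^*P_j)<\infty$, and $u_j\colon\R^d\to\T_\lambda$ is measurable and vanishes outside $P_j$. We require $R_0=I$, $P_0\supset\R^d\setminus\Omega$, and $u_0=\bar u$ outside $\Omega$. The void and the energy of $\mathbf u$ are
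$$E=\Omega\setminus\bigcup\nolimits_jR_jP_j,\qquad\F_\lambda(\mathbf u)=\sum\nolimits_j\F_\lambda(u_j,P_j).$$
\end{definition}

For a single grain, $\F_\infty$ is the relaxed functional of \cite{CF,FKZ} with surface tension $\varphi$ and Dirichlet datum $\bar u$ on $\partial\Omega$, see Remark \ref{rem:GSBD}, plus the constant
$$\F^{\rm ext}=\frac12\int_{\R^d\setminus\Omega}\mathbb Ce(\bar u):e(\bar u)\dd z .$$

For a configuration $X$, we let $U=\{z\colon\dist(z,X)<\rb\eps\}$ be the occupied region, and $x(z)$ a particle nearest to $z$.

\begin{definition}[Discrete-to-continuum convergence]\label{def:conv}
We write $X_\eps\to\mathbf u$ if $|U_\eps\triangle(\R^d\setminus E)|\to0$ and there are rigid motions $g_j^\eps\to R_j$, with $g_0^\eps={\rm id}$, such that
\begin{itemize}
\item[(i)] $\mathsf d\big(g_i^\eps(\eps\Lambda),g_j^\eps(\eps\Lambda)\big)/\delta\to\infty$ for $i\ne j$;
\item[(ii)] the maps $u_j^\eps(z)=\delta^{-1}(g_j^\eps)^{-1}\big(x(g_j^\eps z)\big)\in\T_{\lambda_\eps}$ satisfy $|u_j^\eps-u_j|\to0$ locally in measure on $P_j$.
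\end{itemize}
\end{definition}

Thus $g_j^\eps(\eps\Lambda)$ is the lattice selected by the $j$-th grain, and $\delta u_j^\eps$ is the offset of the particles from it. Condition (i) prevents an artificial subdivision of a grain. In the next two theorems we assume that
\begin{equation}\label{eq:regime}
\text{either }\ \delta/\eps\to0\text{ and }\lambda=\infty,\qquad\text{or }\ \delta=\eps/\lambda\text{ with }\lambda\in(0,\infty).
\end{equation}

\begin{theorem}[Compactness]\label{thm:comp}
If $X_\eps$ are admissible and $\sup_\eps\E_\eps(X_\eps)<\infty$, then a subsequence converges to a polycrystal.
\end{theorem}

\begin{theorem}[$\Gamma$-convergence]\label{thm:gamma}
Let $\mathbf u$ be a polycrystal.
\begin{itemize}
\item[(i)] If $X_\eps$ are admissible and $X_\eps\to\mathbf u$, then $\liminf\E_\eps(X_\eps)\ge\F_\lambda(\mathbf u)$.
\item[(ii)] If $\F_\lambda(\mathbf u)<\infty$, there are admissible $X_\eps\to\mathbf u$ with $\E_\eps(X_\eps)\to\F_\lambda(\mathbf u)$. If $0<|E|<|\Omega|$, and $n_\eps$ are integers with $\eps^dn_\eps\to\varrho|\Omega\setminus E|$, then one can also achieve $\#(X_\eps\cap\Omega)=n_\eps$.
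\end{itemize}
\end{theorem}

Consequently $\inf\E_\eps\to\min\F_\lambda$, and almost minimizers converge, along subsequences, to minimizers. The same is true with a prescribed number of particles and the corresponding volume of the void. Without this constraint the grains $j\ge1$ can be discarded, so that $\min\F_\infty$ is the minimum of the classical model. Our last result shows that this model is valid only for $\delta\ll\eps$.

\begin{theorem}[Sharpness]\label{thm:sharp}\leavevmode
\begin{itemize}
\item[(i)] If $\delta\to0$ and $\eps/\delta\to\lambda\in[0,2^{-9}]$, then
$$\limsup_{\eps\to0}\,\inf\E_\eps\le\F^{\rm ext}+C\lambda^{1/3},$$
with $C$ independent of $\lambda$.
\item[(ii)] We have $\min\F_\infty>\F^{\rm ext}$, unless $\bar u$ agrees on $\partial\Omega$ with an infinitesimal rigid motion.
\item[(iii)] For every $\lambda\in(0,\infty)$ there are $\Omega$ and $\bar u$ with $\min\F_\lambda<\min\F_\infty$.
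\end{itemize}
\end{theorem}

\subsection{Example}
Let $\Lambda$ be the square or triangular lattice, or the simple, face-centered or body-centered cubic lattice, suitably scaled. Let $c=1$ in a small neighborhood of the minimal distance, and $c=0$ elsewhere. In the plane each vector of $V$ is determining. In space, any set of more than half of the vectors of $V$ contains an orthogonal pair (sc, fcc) or a non-collinear pair (bcc). There are $24$ ordered pairs of this kind with a given angle, and $G$ permutes them transitively. Each of them is therefore determining, and (V) holds. We may take
$$W(Y)=\sum_{y_1,\dots,y_d\in Y}\ \min_{R\in SO(d)}\sum_{i=1}^d\dist^2(y_i,R\Lambda),$$
a three-body potential in the plane and a four-body potential in space. Each summand is the squared distance from finitely many disjoint compact manifolds. This gives (W3), while (W1) and the upper bound in (W2) are clear. If $W(Y)$ is small and $Y$ has more than half of the bonds, then $Y$ contains a $(d-1)$-tuple close to a rotated determining one. For fcc this uses that no four lines in $\R^3$ meet pairwise at $60^\circ$. Completing this tuple by each $y\in Y$ in turn and using \eqref{eq:det}, we get the lower bound in (W2).

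For an arbitrary $\Lambda$, condition (V) holds with $c_\xi=\zeta(\xi/t)$, where $\zeta$ is a smooth radial bump and $t$ is large. Indeed, a non-determining set lies in a subgroup of prime index. For index two the subgroup carries less than half of the weight, by Poisson summation and since the origin is omitted. For larger index it carries a fraction of at most $\frac13+o(1)$.

\section{Displacements with values in a torus}\label{sec:torus}

For a cube $Q$ of side $r$, slicing in the direction of $p$ gives
\begin{equation}\label{eq:remez}
\big|\{z\in Q\colon|p\cdot z+b|\le\tau\text{ in }\Sl_\lambda\}\big|\le C\tau\Big(\frac1\lambda+\frac1{|p|r}\Big)r^d .
\end{equation}
Applied to the components $k_l\cdot a$, this yields the following fact, which also holds for $\Sl_\lambda$.

\begin{lemma}\label{lem:affine}
There is $c_0>0$ such that, if $a\colon\R^d\to\R^d$ is affine and $\dist(a,\lambda\Lambda)\le\tau\le c_0\lambda$ on a quarter of a cube $Q$, then $a$ is within $C\tau$ of a single point of $\lambda\Lambda$ on $\hat Q$. For $\lambda=\infty$ we read $\lambda\Lambda=\{0\}$.
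\end{lemma}

Let $\mathcal K$ consist of the vectors $k_i$ and $k_i+k_j$, $i<j$.

\begin{theorem}[Korn-Poincar\'e inequality]\label{thm:KP}
For every $\beta>0$ there is $N$ with the following property. Let $\lambda\in(0,\infty]$, $\tau>0$, let $Q$ be a cube of side $r$, and let $u\colon Q^N\to\T_\lambda$ be measurable. Suppose that, for each $k\in\mathcal K$, the essential oscillation of $k\cdot u$ is at most $\tau/N$ on all lines parallel to $k$, except for a set of lines of measure at most $r^{d-1}/N$. Then there is an infinitesimal rigid motion $a$ with
\begin{equation}\label{eq:KP}
|\{z\in\hat Q\colon|u(z)-a(z)|>\tau\}|\le\beta r^d .
\end{equation}
\end{theorem}

\begin{proof}
\step1{Reduction} By scaling we take $r=\tau=1$. Arguing by contradiction, we consider maps $u_n$ into $\T_{\lambda_n}$ which satisfy the hypothesis with $N=n$. It suffices to find $a_n$ with $|u_n-a_n|\to0$ locally in measure, along a subsequence. This is trivial unless $\inf\lambda_n>0$.

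We drop the index $n$, and write $f\approx g$ if $|f-g|\to0$ locally in measure, jointly in all variables. Put $v_l(y)=k_l\cdot u(\sum_iy_ik_i)$ and $D^j_sv(y)=v(y+se_j)-v(y)$. The directions $k_l$ give $D_s^lv_l\approx0$. The directions $k_j+k_l$ then give
\begin{equation}\label{eq:skew}
D_s^jv_l+D_s^lv_j\approx0\quad\text{for all }j,l.
\end{equation}
We have to show that $v\approx Ay+b$ with $A$ skew. We will use the following consequence of \eqref{eq:remez}, for real-valued $p$ independent of $s$:
\begin{equation}\label{eq:cancel}
sp\approx0\ \text{ in }\Sl_\lambda\quad\Longrightarrow\quad p\approx0\ \text{ in }\R .
\end{equation}

\step2{A linearity test} Let $f\colon\R\to\Sl_\lambda$ satisfy $D_sD_tf\approx0$. We claim that $D_sf\approx sp$ for some real numbers $p=p_n$.

Averaging $D_sD_tf(y)=D_{s'}D_tf(y)+D_{s-s'}D_tf(y+s')$ over $s'\in(0,1)$, we see that $D_sD_tf\approx0$ in $(y,t)$, locally \emph{uniformly} in $s$. Hence there are constants $g(s)$ with $D_sf\approx g(s)$ in $y$, locally uniformly in $s$. The identity $D_{s+t}f(y)=D_sf(y)+D_tf(y+s)$ shows that $g(s+t)-g(s)-g(t)\to0$ locally uniformly. For fixed $n$, translations are continuous in measure. We thus find $\tau=\tau_n\to0$ and integers $M=M_n$ with
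$$|g(s+t)-g(s)-g(t)|\le\tau\ \text{ on }[0,1]^2,\qquad|g|\le\tau\ \text{ on }[0,1/M].$$
Lift the values $g(j/M)$, $0\le j\le M$, to real numbers $\gamma_j$ with $|\gamma_0|\le\tau$ and $|\gamma_{j+1}-\gamma_j|\le2\tau$. The number $\gamma_{i+j}-\gamma_i-\gamma_j$ is within $\tau$ of $\lambda\Z$. It equals $-\gamma_0$ for $j=0$, and it changes by at most $4\tau$ from $j$ to $j+1$. Its modulus is therefore at most $\tau$.

Let $p=\gamma_M$ and $\gamma_j'=\gamma_j-pj/M$. Then $|\gamma_j'+\gamma_{M-j}'|\le\tau$, and $2|\gamma_j'|\le|\gamma_{2j}'|+\tau$ for $j\le M/2$. Thus $\max_j|\gamma_j'|\le3\tau$, and $|g(s)-ps|\le C\tau$ on $[0,1]$. The claim follows by approximate additivity.

The claim also holds when $f$ depends on further variables, with $p$ a measurable function of them. Indeed, along a subsequence the hypothesis holds for almost every value of these variables. We choose for $p$ the first rational number, in a fixed enumeration, which minimizes $\int_{(0,1)^2}\min\{|D_sf-sp|,1\}$ up to $1/n$. By \eqref{eq:remez} it differs by $o(1)$ from the number found above.

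\step3{Conclusion} By \eqref{eq:skew}, $D_t^jD_s^jv_l\approx-D_s^lD_t^jv_j\approx0$. Step 2 gives real functions $p_{lj}(y)$ with $D_s^jv_l\approx sp_{lj}$. By \eqref{eq:skew} and \eqref{eq:cancel}, $p_{lj}\approx-p_{jl}$. Next,
$$sD_t^iD_{t'}^ip_{lj}\approx D_s^jD_t^iD_{t'}^iv_l\approx0\quad\text{in }\Sl_\lambda .$$
By \eqref{eq:cancel} and Step 2, now with values in $\R$, there are real functions $p_{lji}(y)$ with $D_t^ip_{lj}\approx tp_{lji}$. Then $D_t^iD_s^jv_l\approx stp_{lji}$. Using \eqref{eq:cancel} again, we get $p_{lji}\approx p_{lij}$ and $p_{lji}\approx-p_{jli}$. These two symmetries force $p_{lji}\approx0$. Hence $(p_{lj})\approx A$ for constant skew matrices $A$. Finally $D_s^j(v-Ay)\approx0$ for every $j$, so that $v-Ay\approx b$.
\end{proof}

For $u\in GSBD^2(\T_\lambda)$ let $\sigma=\sum_{k\in\mathcal K}\sigma_k$. By Chebyshev's inequality, after enlarging $N$,
\begin{equation}\label{eq:KP2}
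\eqref{eq:KP}\text{ holds whenever }\ \sigma(Q^N)\le r^{d-1}/N\ \text{ and }\ \tau>Nr^{1-d}\int_{Q^N}|e(u)|\dd z .
\end{equation}

The next result replaces the structure theory of \cite{DalMaso}, which uses slices in all directions. For real-valued maps, a reduction to finitely many directions was obtained in \cite{CCchar}.

\begin{proposition}[Structure]\label{prop:structure}
Let $u\in GSBD^2(\T_\lambda)$.
\begin{itemize}
\item[(i)] At $\Hd$-almost every point of a $C^1$ hypersurface, $u$ has approximate limits from both sides.
\item[(ii)] There is a countably $(d-1)$-rectifiable set $\Sigma\subset J_u$ with $\sigma\le C\Hd\llcorner\Sigma$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\hat\sigma=\sigma+|e(u)|^2\dd z$. Given a small $\beta$, call a cube \emph{good} if $\hat\sigma(Q^N)\le r^{d-1}/N$. On good cubes \eqref{eq:KP} holds with $\tau=C_\beta\sqrt r$.

\step1{Traces} At almost every point $z$ of a hypersurface $S$, with normal $\nu$, we have $\hat\sigma(B_r(z)\setminus S)=o(r^{d-1})$. Let $Z$ be a closed ball in $\{y\cdot\nu>0\}$ with $\nu$ and $\nu/2$ in its interior. For small $r$, the set $z+rZ$ is covered by a connected family of boundedly many good cubes, of side proportional to $r$. By Lemma \ref{lem:affine} there is an infinitesimal rigid motion $a_r$ with $|u-a_r|\le C\sqrt r$ on $z+rZ$, outside a portion $O(\beta)$.

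The same lemma gives $|a_r-a_{r/2}|\le C\sqrt r$ on $B_r(z)$ and $|\nabla a_r-\nabla a_{r/2}|\le Cr^{-1/2}$. Along dyadic radii we thus have $r|\nabla a_r|\to0$, and $a_r(z)$ converges. The limit does not depend on $Z$ or $\beta$, which proves (i).

\step2{Rectifiability} Fix $k\in\mathcal K$, write $z=(y,t)$ with $y\in k^\perp$, and let $f=k\cdot u$. Take distinct $v^\pm$ in a countable dense subset of $\Sl_\lambda$ and a rational interval $I$. Put $\kappa=c_1|v^+-v^-|$, with $c_1$ a small dimensional constant. Let $Z$ now be the set of $y$ for which there is $h(y)\in I$ with
\begin{equation}\label{eq:twovalues}
|f(y,t)-v^\pm|<\kappa\quad\text{for }t\in I,\ \pm(t-h(y))>0 .
\end{equation}
The countably many graphs of such functions $h$ carry $\sigma_k$.

Almost every $y_0\in Z$ is a density point of $Z$ and a point of approximate continuity of $h$, at which the projection of $\hat\sigma$ on $k^\perp$ has finite density. Let $Q_r'\subset k^\perp$ be the cube of side $r$ centered at $y_0$, and stack cubes $Q_r'\times(t,t+r)$ along $I$. There are $M=M(y_0)$ and $\bar r(y_0)>0$ such that, for $r<\bar r(y_0)$, at most $M$ of them are not good and $Z$ fills all but a portion $\beta$ of $Q_r'$.

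In a good cube, $k\cdot a$ is within $2\kappa$ of one of the values $v^\pm$ on a quarter of the cube. By Lemma \ref{lem:affine} it is within $C\kappa$ of this value on the whole cube. If the value is $v^+$, then $h<t+r$ on all but a portion $2\beta$ of $Q_r'$. If it is $v^-$, then $h>t$ in the same sense. Cubes of the second kind therefore lie below those of the first kind. We obtain an interval $I_r(y_0)$, of length at most $(M+4)r$, which contains $h(y)$ for all but a portion $4\beta$ of the points $y\in Q_r'$.

If $\beta$ is a small dimensional constant, then $I_r(y_0)$ meets $I_{r/2}(y_0)$. By approximate continuity, $I_r(y_0)$ is thus within $C(M+1)r$ of $h(y_0)$. If $y_1$ is another such point and $r=4|y_0-y_1|$ is below both thresholds, then $I_r(y_0)$ also meets $I_r(y_1)$. Hence $Z$ splits, up to a null set, into countably many sets on which $h$ is Lipschitz.

\step3{Jumps} Up to a $\sigma_k$-null set, the graph of $h$ is covered by countably many $C^1$ graphs over $k^\perp$. At almost every point of it the traces $u^\pm$ exist by (i), and $|k\cdot u^\pm-v^\pm|\le\kappa$ by \eqref{eq:twovalues}. The point therefore lies in $J_u$. The bound on $\sigma$ follows from the area formula.
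\end{proof}

\section{Compactness}\label{sec:comp}

In Sections \ref{sec:comp}--\ref{sec:lower} we assume \eqref{eq:regime}, so that $\delta\le C\eps$ and $\alpha\le C\sqrt\delta$. The configurations $X=X_\eps$ are admissible, their energy is bounded, and $\eps$ is small. Constants may depend on the energy bound. We work in a fixed large ball which contains $\Omega$ and $\supp\bar u$ well in its interior.

Let $m_x=m(Y_x)$, and let $R_x$ be an optimal rotation in its definition. We may replace $R_x$ by any element of $R_xG$. Relative to a subset $X'\subset X$, a vector $\xi\in\mathcal N$ is \emph{missing} at $x$ if no point of $X'$ is within $\eps m_x$ of $x+\eps R_x\xi$. The particle $x$ is \emph{complete} if no vector is missing. Two particles are \emph{neighbors}, written $x\sim y$, if $|x-y|\le2\rb\eps$.

\begin{lemma}[Cleaning]\label{lem:clean}
There is $X'\subset X$ such that at most $C\eps^{1-d}$ particles are deleted or incomplete, and
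\begin{gather}
\E_\eps(X)\ge\sum_{x\in X'}\Big(\eps^{d-1}\sum_{\xi\in V\text{ missing at }x}c_\xi+\eps^d\delta^{-2}W(Y_x)\Big),\label{eq:clean1}\\
m_x\le C\alpha\ \text{ on }X',\qquad\eps^d\sum_{x\in X'}m_x^2\le C\delta^2,\label{eq:clean2}\\
d_G(R_x,R_y)\le C(m_x+m_y)\quad\text{for }x,y\in X',\ x\sim y.\label{eq:clean3}
\end{gather}
\end{lemma}

\begin{proof}
We delete particles from the sum in \eqref{eq:energy}, keeping the terms $W(Y_x)$ of the others unchanged. Deleting a particle whose bonds have total weight $w$ changes the sum of the bond terms by $2w-c_*$.

First delete all particles with $\alpha^{-2}W(Y_x)\ge K_0$. Each deletion lowers the sum by at least $1$. By (W2), a remaining particle either had weight at most $c_*/2$ originally, or satisfies $m_x^2\le CW(Y_x)\le C\alpha^2$. Its bond term is at least $c_*/2$ in the first case. In the second case it is the weight of the missing vectors of $V$, and so is nonnegative. Hence at most $C\eps^{1-d}$ particles have been deleted or fall under the first case. We delete the latter as well, which does not increase the sum.

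Finally we delete, one at a time, any particle whose remaining bonds do not form a determining set. By (V) the sum does not increase. This proves \eqref{eq:clean1} and \eqref{eq:clean2}. If $x\sim y$, then $y$ and the particles bonded to it lie within $\rc\eps$ of $x$. Thus $\dist(R_x^TR_y\xi,\Lambda)\le C(m_x+m_y)$ for the bonds $\xi$ of $y$, and \eqref{eq:det} gives \eqref{eq:clean3}.

It remains to count. Suppose that, before the last stage, no vector of $V$ is missing within distance $C\eps$ of $x$. Then \eqref{eq:clean3} holds there. Following bonds, we see that the particles near $x$ form a slightly distorted copy of a large ball in $\Lambda$. Thus $x$ lies in a copy of $\{\sum_{\xi\in V'}\xi\colon V'\subset V\}$. Each site of this set is bonded within it along $\xi$ or $-\xi$, for every $\xi\in V$. Since $V$ generates $\Lambda$, these bonds are determining, and no particle of the copy can be the first to be deleted. Hence all particles deleted in the last stage, and all incomplete ones, lie within $C\eps$ of one of at most $C\eps^{1-d}$ missing bonds.
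\end{proof}

From now on $X$, $U$ and $x(z)$ refer to $X'$. This changes $U$, and $x(\cdot)$ on $U$, only on a set of measure $O(\eps)$. The Voronoi cell of a complete particle has volume $(1+o(1))\eps^d/\varrho$. These cells fill $U$ up to measure $O(\eps)$. Every point of $\partial U$ is within $\rb\eps$ of an incomplete particle.

Let $L=\eps R\Lambda+b$. We call a point $z$ \emph{$\tau$-adapted to $L$} if
$$z\in U\qquad\text{and}\qquad\dist(x(z),L)+\eps\,d_G(R_{x(z)},R)\le\tau .$$

\begin{lemma}[Comparison]\label{lem:compare}
Suppose that half of a cube of side $r$ is $\tau$-adapted both to $L$ and to $L'$, where $\tau/\eps$ is below a small constant. Then $L'=hL$ for a rigid motion with $|h-{\rm id}|\le C\tau$ on the cube. In particular, $d_G(R,R')\le C\tau/r$.
\end{lemma}

\begin{proof}
We may assume that $|R-R'|\le2\tau/\eps$. At the adapted points, the affine map $R^T(z-b)-R'^T(z-b')$ is within $C\tau$ of $\eps\Lambda$. Now apply Lemma \ref{lem:affine}.
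\end{proof}

Let $D\subset X$ contain all incomplete particles. A segment is \emph{clean} if its distance from $D$ exceeds $\rb\eps$. It then lies in $U$ or in the complement of $U$. Let $\vartheta_D$ be an upper bound for the $d_G$-oscillation of $R_{x(\cdot)}$ on clean segments in $U$.

\begin{lemma}[Local reference lattices]\label{lem:local}
For every $\beta>0$ there is $N$ with the following property. For a cube $Q$ of side $r\ge\eps$, put
$$m_Q=\delta+\frac{\eps^d}{r^d}\sum_{x\in X\cap Q^N}m_x,\qquad\vartheta_Q=\min\Big\{\frac{rm_Q}\eps,\vartheta_D\Big\},\qquad\tau_Q=Nr(m_Q+\vartheta_Q^2).$$
Assume that $\eps^{d-1}\#(D\cap Q^N)\le r^{d-1}/N$ and $\tau_Q\le\eps/N$. Then, outside an exceptional set of measure at most $\beta r^d$, either $\hat Q$ does not meet $U$, or all points of $\hat Q$ are $\tau_Q$-adapted to one lattice $L_Q=\eps R_Q\Lambda+b_Q$.
\end{lemma}

We call $Q$ \emph{empty} in the first case and \emph{solid} in the second.

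\begin{proof}
We may assume that $\beta$ is small. Let $N_1$ be given by Theorem \ref{thm:KP} for $\beta/2$. We choose $N_2\gg N_1$, and then $N\gg N_2$. Constants $C'$ may depend on $N_1$ and $N_2$.

\step1{Orientation} A chord of the ball $Q^{2dN_1}$ is \emph{typical} if it is clean, and the sum of $m_x$ over the particles within $\rb\eps$ of it is at most $N_2rm_Q/\eps$. In each direction, the other chords have measure at most $Cr^{d-1}/N_2$. Consecutive Voronoi cells along a typical chord in $U$ belong to neighbors. By \eqref{eq:clean3} and the definition of $\vartheta_D$, the orientation oscillates by at most $C'\vartheta_Q$ on such a chord.

Join pairs of points in the cube circumscribed about $Q^{2N_1}$ by $d$ segments parallel to the axes. By Fubini's theorem, some point $z_0$ is joined along typical chords to all points outside a set of measure $C(N_1)r^d/N_2$. If $z_0\notin U$, then $Q$ is empty. Otherwise all these points lie in $U$, and we rotate coordinates so that $R_{x(z_0)}=I$. In any given direction, the lines meeting $Q^{N_1}$, except for a set of measure $r^{d-1}/N_1$, then give typical chords in $U$ along which $|R_{x(z)}-I|\le C'\vartheta_Q$. Here $R_x$ is the representative closest to $I$. Note that $\vartheta_Q\le1/N$.

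\step2{Phase} On $U$ define
$$w(z)=z-R_{x(z)}^T(z-x(z))\in\T_\eps ,$$
and set $w=0$ elsewhere. Consider one of the chords just found. Between the cells of $x$ and $y$, the map $w$ jumps by at most $C\eps(m_x+m_y)$ in $\T_\eps$. Inside the cell of $x$ we have $\nabla w=I-R_x^T$ and $\partial_k(k\cdot w)=\frac12|(R_x-I)k|^2$. The variation of $w$ on the chord is therefore at most $C'r(m_Q+\vartheta_Q)$. If the chord is parallel to $k\in\mathcal K$, the variation of $k\cdot w$ is at most $C'r(m_Q+\vartheta_Q^2)$. Theorem \ref{thm:KP} gives $a=Az+b$ with
$$|w-a|\le\tau:=C'r(m_Q+\vartheta_Q^2)\le\eps/6$$
on $\hat Q$, outside a set of measure $\beta r^d/2$.

\step3{The size of $A$} Choose a segment of length $r$ on one of our chords in direction $e_i$, such that $|w-a|\le\tau$ on nine tenths of it. Suppose that $s=3\tau/|Ae_i|\le r/2$. Then $|w(z+se_i)-w(z)|\ge\tau$ on a subset of length $r/4$. The variation of $w$ on the segment is thus at least $\tau r/(4s)=|Ae_i|r/12$. In either case we obtain $|A|\le C'(m_Q+\vartheta_Q)$.

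Let $R_Q=e^A$. For a suitable $b_Q$, at the non-exceptional points we get
$$R_{x(z)}^T(z-x(z))=R_Q^T(z-b_Q)+O(\tau+r|A|^2)\quad\text{in }\T_\eps ,$$
and $\eps|R_{x(z)}-R_Q|\le C'\eps(m_Q+\vartheta_Q)\le C'rm_Q$. These points are therefore $\tau_Q$-adapted to $L_Q$.
\end{proof}

Fix a smooth embedding of the compact manifold $SO(d)/G$ into a Euclidean space. It defines a map $\Theta$ on $SO(d)$ such that $|\Theta(R)-\Theta(R')|$ is comparable to $d_G(R,R')$.

\begin{proposition}[Control of rotations]\label{prop:rot}
There is a function $\tilde\Theta$ on $X$ with
$$|\tilde\Theta(x)-\Theta(R_x)|\le C\sqrt\delta,\qquad\eps^{d-1}\sum_{x\sim y}|\tilde\Theta(x)-\tilde\Theta(y)|\le C\sqrt\delta .$$
\end{proposition}

\begin{proof}
\step1{Construction} Let $D$ be the set of incomplete particles, and let $N$ belong to $\beta=2^{-d-2}$. The measure
\begin{equation}\label{eq:pi}
\pi=\sum_{x\in X}\big(\eps^{d-1}\chi_D(x)+\eps^d\delta^{-2}m_x^2\big)\bm\delta_x
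\end{equation}
has bounded mass. A cube of side $r\in[\eps,1]$ is \emph{good} if $\pi(Q^N)\le r^{d-1}/N$, and \emph{bad} otherwise. For good cubes, the Cauchy-Schwarz inequality gives $m_Q\le C\delta r^{-1/2}$. Hence
$$\tau_Q/r\le Ct(r),\qquad t(r):=\delta r^{-1/2}+r\delta^2/\eps^2 .$$
Consider the scales $r_n=2^n\eps$, $0\le n\le\bar n$, where $\eta=r_{\bar n}$ is comparable to a small multiple of $\min\{1,\eps/\sqrt\delta\}$. Since $\delta\le C\eps$, Lemmata \ref{lem:compare} and \ref{lem:local} apply to all good cubes at these scales. Moreover,
\begin{equation}\label{eq:sum}
\frac\delta\eta+\sum_{n=0}^{\bar n}t(r_n)\le C\Big(\frac\delta\eta+\frac\delta{\sqrt\eps}+\frac{\eta\delta^2}{\eps^2}\Big)\le C\sqrt\delta .
\end{equation}

Take nested grids of mesh $r_n$. Let $Q_n(x)$ be the cube containing $x$, and $Q_{-1}(x)=\{x\}$. Put $\Theta_{-1}(x)=\Theta(R_x)$, and $\Theta_n(x)=\Theta(R_{Q_n(x)})$ if $Q_n(x)$ is good and solid. Let $\Delta_n=\Theta_n-\Theta_{n-1}$ where both terms are defined, and $\Delta_n=0$ elsewhere. We have $|\Delta_n|\le Ct(r_n)$, by Lemma \ref{lem:compare} for $n\ge1$ and by \eqref{eq:clean3} for $n=0$. Define
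$$\tilde\Theta(x)=\Theta(R_x)+\sum_{n=0}^{\bar n}\Delta_n(x).$$
The first assertion follows from \eqref{eq:sum}. Since $Q_0(x)\subset U$, the cubes $Q_0(x),\dots,Q_n(x)$ are all solid as soon as they are all good. In that case the sum telescopes up to the index $n$.

\step2{Pairs with only good cubes} Let $x\sim y$, and suppose that all $Q_n(x)$ and $Q_n(y)$ are good. Then $\tilde\Theta(x)-\tilde\Theta(y)=\Theta(R_Q)-\Theta(R_{Q'})$, where $Q,Q'$ are their cubes of side $\eta$. This vanishes if $Q=Q'$, and is otherwise bounded by $C(\tau_Q+\tau_{Q'})/\eta$. By \eqref{eq:clean2} we have $\sum_Q\eta^dm_Q^2\le C\delta^2$. These pairs thus contribute at most
$$C\sum_Q\eta^{d-1}\big(m_Q+\eta^2m_Q^2/\eps^2\big)\le C\big(\delta/\eta+\eta\delta^2/\eps^2\big)\le C\sqrt\delta .$$

\step3{The remaining pairs} Let $n_*$ be the first index for which $Q_n(x)$ or $Q_n(y)$ is bad. Let $n^*$ be the last index $n\le\bar n$ with $Q_{n-1}(x)\ne Q_{n-1}(y)$. Then
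$$\tilde\Theta(x)-\tilde\Theta(y)=\Theta_{n_*-1}(x)-\Theta_{n_*-1}(y)+\sum_{n_*\le n\le n^*}\big(\Delta_n(x)-\Delta_n(y)\big).$$
This vanishes if $n_*>n^*$. Otherwise it is bounded by $C\sum_{n_*\le n\le n^*}t(r_n)$. By \eqref{eq:sum}, it remains to show for each $n$ that at most $C\eps^{1-d}$ pairs satisfy $n_*\le n\le n^*$.

One particle of such a pair lies in a bad cube of side at most $r_n$. By Vitali's lemma, these cubes are covered by balls of radii $s_i\in[\eps,Cr_n]$ with $\sum_is_i^{d-1}\le C$. For $n\ge1$ the pair also straddles a hyperplane of the grid of mesh $r_{n-1}$. Each ball is close to only boundedly many such hyperplanes, so it accounts for at most $C(s_i/\eps)^{d-1}$ pairs. For $n=0$ this bound is obvious. Summing over $i$ concludes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
\step1{Macroscopic cubes} Divide the target of $\Theta$ by a grid of mesh $\sqrt\delta$. Averaging over its translates and using Proposition \ref{prop:rot}, we can arrange that it separates the values $\tilde\Theta(x)$, $\tilde\Theta(y)$ of at most $C\eps^{1-d}$ pairs of neighbors. We add these particles to $D$. Then $\vartheta_D\le C\sqrt\delta$, and the measure \eqref{eq:pi} still has bounded mass.

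For $\beta>0$ and a small dyadic $r$, independent of $\eps$, consider the grid of mesh $r$ in a fixed large cube. Define good cubes as before, with $N=N(\beta)$. At most $C_\beta r^{1-d}$ cubes are bad, and the good ones satisfy $\tau_Q\le C_\beta\delta\sqrt r$.

We use two families of grids. The \emph{basic} grids have $\beta=1/8$ and all small dyadic $r$. The $n$-th \emph{accurate} grid has $\beta=1/n$, with $n$ large, and a mesh so small that $\tau_Q\le\delta/n$ and the bad cubes have volume at most $1/n$. Its bad cubes and exceptional sets form a set $Z_n^\eps$ with $|Z_n^\eps|\le C/n$.

Along a subsequence, each cube of each grid is eventually always bad, always empty or always solid. We may also assume that, for any two solid cubes, $\mathsf d(L_Q,L_{Q'})/\delta$ is bounded or tends to infinity. Boundedness is an equivalence relation. In the $j$-th class we choose a representative $g_j^\eps(\eps\Lambda)$, with $g_j^\eps(0)=O(\eps)$, and we may assume that $g_j^\eps\to R_j$. By the boundary condition and Lemma \ref{lem:compare}, the good cubes outside $\overline\Omega$ are solid and equivalent to $\eps\Lambda$. This is class $0$, for which we take $g_0^\eps={\rm id}$. The empty cubes count as one further class.

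\step2{Grains} In a basic grid, adjacent good cubes have the same class, by Lemma \ref{lem:compare}. The unions $A_j^r$ of the cubes of each class therefore have total perimeter at most $C$. Along a sequence $r\to0$ they converge to disjoint sets $A_j$ of finite total perimeter.

Let $A_j^{(n)}$ be the corresponding unions for the $n$-th accurate grid, and let $r$ be smaller than its mesh. Suppose that less than a quarter of a good basic cube lies in $Z_n^\eps$, for infinitely many $\eps$. By Lemma \ref{lem:compare} it then has the class of the accurate cube containing it. The other basic cubes have volume at most $C/n+Cr$. Letting $r\to0$, we get $\sum_j|A_j^{(n)}\setminus A_j|\le C/n$. Hence the sets $A_j$ form a partition, and $\sum_j|A_j^{(n)}\triangle A_j|\le C/n$. Let $E$ be the set of the empty class, and put $P_j=R_j^TA_j$ for the other classes, adding the exterior of the large cube to $P_0$. Then $|U_\eps\triangle(\R^d\setminus E)|\to0$.

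\step3{Displacements} Let $Q$ be an accurate cube of class $j$. Then $L_Q=h_\eps g_j^\eps(\eps\Lambda)$, where $h_\eps$ are rigid motions and $({\rm id}-h_\eps^{-1})/\delta$ converges, along a subsequence, to an affine map $a_Q$. On $Q\setminus Z_n^\eps$ we have
$$\big|\delta^{-1}(g_j^\eps)^{-1}(x(z))-R_j^Ta_Q(z)\big|\le C/n+o(1)\quad\text{in }\T_{\lambda_\eps}.$$
Comparing two accurate grids and letting $\eps\to0$, we see that these piecewise affine maps form a Cauchy sequence in measure on $A_j$, with values in $\T_\lambda$, as $n\to\infty$. Their limit, composed with $R_j$, is the required $u_j$.
\end{proof}

\section{The Cauchy-Born rule}\label{sec:CB}

Let $X_\eps\to\mathbf u$ with bounded energy. We pass to a subsequence along which the countably many weak limits below exist. We record each missing bond together with its direction:
\begin{equation}\label{eq:mu}
\eps^{d-1}\sum_{x\in X}\ \sum_{\xi\in V\text{ missing at }x}c_\xi\,\bm\delta_{(x,R_x\xi)}\overset*\rightharpoonup\mu,\qquad\mu_v(B):=\mu(B\times\{v\}).
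\end{equation}
We fix a grain $j$, and apply $(g_j^\eps)^{-1}$ to the configuration, so that its frame becomes the identity. We write $(P,u)$ for $(P_j,u_j)$.

\begin{lemma}\label{lem:orient}
We have $\delta^{-1/2}d_G(R_{x(z)},I)\to0$ in measure on $P$.
\end{lemma}

\begin{proof}
We use Definition \ref{def:conv}(ii) and Lusin's theorem. For $z\in P$ outside a set of vanishing measure, the particle $x=x(z)$ is complete, and $\dist(y-x,\eps\Lambda)=o(\delta)$ for all $y\sim x$. By \eqref{eq:det}, this gives $\eps\,d_G(R_x,I)\le C\eps\alpha+o(\delta)=o(\delta)$.

Fix $\beta$ and $t$ small, and take a grid of mesh $r=\max\{t\sqrt\delta,\eps\}$. Up to vanishing measure, $P$ is covered by cubes in which all but a vanishing portion of the points is $o(\delta)$-adapted to a translate of $\eps\Lambda$. Let $D$ be the set of incomplete particles. After discarding cubes of total volume $\beta+o(1)$, we may assume that Lemma \ref{lem:local} applies and that $m_Q\le C_\beta\delta$. Then $\vartheta_Q\le C_\beta\sqrt\delta$ and $\tau_Q\le C_\beta r\delta$. By Lemma \ref{lem:compare}, outside a set of measure $C\beta+o(1)$ we have
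$$d_G(R_{x(z)},I)\le\frac{\tau_Q}\eps+C\,\frac{\tau_Q+o(\delta)}r\le C_\beta t\sqrt\delta+o(\sqrt\delta).$$
Now let $\eps$, $t$ and $\beta$ tend to zero, in this order.
\end{proof}

Let $M$ be a large integer. By Proposition \ref{prop:rot} there is $t\in[M,2M]$ such that at most $C\eps^{1-d}/M$ particles of
$$X_M=\{x\in X\colon|\tilde\Theta(x)-\Theta(I)|\le t\sqrt\delta\}$$
have a neighbor outside $X_M$. Their counting measures, multiplied by $\eps^{d-1}$, converge to a measure $\omega^M$ of mass at most $C/M$. On $X_M$ we choose $R_x$ with $|R_x-I|\le CM\sqrt\delta$. By Lemma \ref{lem:orient}, the cells of the particles of $X_M$ cover $P$ up to vanishing measure.

For functions on subsets of $X_M$ with $\eps^d\sum|\phi_\eps|^2\le C$, we write $\phi_\eps\rightharpoonup\phi$ if $\eps^d\sum\phi_\eps(x)\bm\delta_x\overset*\rightharpoonup\varrho\phi\dd z$. This is weak $L^2$ convergence of the piecewise constant extensions to the cells of the complete particles. It is unaffected by omitting $O(\eps^{1-d})$ particles, or by shifting the particles by $O(\eps)$.

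For $\xi\in V$ and $x\in X_M$, let $T_\xi x$ be the particle of $X_M$ at $x+\eps\xi+o(\eps)$, if there is one. The map $T_\xi$ is injective, with inverse $T_{-\xi}$. For $\xi\in\Lambda$ we choose a decomposition $\xi=\xi_1+\dots+\xi_n$ with $\xi_i\in V$, and put
\begin{equation}\label{eq:omega}
T_\xi=T_{\xi_n}\circ\dots\circ T_{\xi_1},\qquad\omega_{\pm\xi}=\sum_{i=1}^n\big(\mu_{\pm\xi_i}/c_{\xi_i}+\omega^M\big).
\end{equation}
Consider the first step at which the composition fails. It shows that the rescaled counting measures of the particles of $X_M$ outside the domain of $T_\xi$ are asymptotically bounded by $\omega_\xi$. Likewise, those outside the range are bounded by $\omega_{-\xi}$.

Let $\hat m_x$ be the maximum of $m_y$ over $|y-x|\le C\eps$, with $C$ depending on the decomposition. We write
$$\frac{T_\xi x-x}\eps=\xi+v_\xi(x),\qquad\mathsf e_\xi=\frac{|\xi+v_\xi|^2-|\xi|^2}{2\delta}.$$
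Then $v_\xi=(R_x-I)\xi+O(\hat m_x)$ and $|\mathsf e_\xi|\le C\hat m_x/\delta$. By \eqref{eq:clean2} and Lemma \ref{lem:orient},
\begin{equation}\label{eq:v}
|v_\xi|^2/\delta\ \text{ is bounded, and tends to zero in measure on }P.
\end{equation}
For complete $x\in X_M$ we define the discrete strain $S(x)$ by $R_x^TY_x=\{\xi+\delta S_\xi(x)\colon\xi\in\mathcal N\}$, with $|S_\xi|\le m_x/\delta$.

\begin{theorem}[Cauchy-Born rule]\label{thm:CB}
We have $u\in GSBD^2(\T_\lambda)$. There is a field $A$ of skew matrices such that $S_\xi\rightharpoonup(e(u)+A)\xi$ on $P$, for all $\xi\in\mathcal N$.
\end{theorem}

We first find a candidate for $e(u)$. Consider the quadrilateral with vertices $x_0=x$, $x_1=T_\xi x$, $x_2=T_{\xi+\xi'}x$ and $x_3=T_{\xi'}x$. The squares of its sides and those of its diagonals have sums differing by $|x_0-x_1+x_2-x_3|^2\le C\eps^2\hat m_x^2$. Since $\eps^d\sum\hat m_x^2/\delta\to0$, the weak limits of $\mathsf e_\xi$ obey the parallelogram law in $\xi$. Hence there is an $L^2$ field $e$ of symmetric matrices with
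\begin{equation}\label{eq:e}
\mathsf e_\xi\rightharpoonup e\xi\cdot\xi\quad\text{for all }\xi\in\Lambda .
\end{equation}

For $k\in\Lambda^*$, define the phase of a particle as $f(x)=k\cdot x/\delta\in\Sl_{\lambda_\eps}$. We compose it with two countable families of functions $F$ on $\Sl_\lambda$.
\begin{itemize}
\item \emph{Bumps} are smooth, compactly supported functions with values in $[0,1]$. For every point and every $\kappa>0$, some bump equals $1$ near the point and is supported in an interval of length $\kappa$. If $\lambda=\infty$, we regard them as functions on $\Sl_{\lambda_\eps}$.
\item \emph{Characters} are the functions $e^{i\theta\,\cdot}$ with $\theta\in\frac{2\pi}\lambda\Z$. If $\lambda=\infty$, we take $\theta\in\mathbb Q$, and at level $\eps$ we replace $\theta$ by the nearest multiple of $2\pi/\lambda_\eps$.
\end{itemize}

\begin{lemma}[Chain rule]\label{lem:chain}
Let $\xi=qk$, and let $\psi$ be the weak limit of $F(f)$ on $X_M$. There is $\gamma\in L^2$ such that
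$$\psi=F(k\cdot u),\quad\gamma=qF'(k\cdot u)\,ek\cdot k\quad\text{on }P,\qquad\varrho\,|\gamma-\partial_\xi\psi|\le\omega_\xi+\omega_{-\xi}.$$
If $F$ is a bump, then also $\varrho(\gamma-\partial_\xi\psi)\le\omega_\xi$.
\end{lemma}

\begin{proof}
Since $k\cdot\xi\in\Z$, we have $f(T_\xi x)-f(x)=\eps s(x)$ in $\Sl_{\lambda_\eps}$, where
$$s=\frac{k\cdot v_\xi}\delta=\frac1q\Big(\mathsf e_\xi-\frac{|v_\xi|^2}{2\delta}\Big).$$
By \eqref{eq:v} and \eqref{eq:e}, $s$ is bounded in $L^2$, and $s\rightharpoonup q\,ek\cdot k$ on $P$. Let $\gamma$ be the weak limit of $F'(f)s$. The identities on $P$ follow from Definition \ref{def:conv}(ii).

For a test function $\zeta$, put $\phi(x)=F(f(x))\zeta(x)$. As $T_\xi$ is injective,
$$\sum_{x\in{\rm dom}\,T_\xi}\big(\phi(T_\xi x)-\phi(x)\big)=\sum_{X_M\setminus{\rm dom}\,T_\xi}\phi-\sum_{X_M\setminus{\rm ran}\,T_\xi}\phi .$$
The summand on the left is $\eps F(f)\partial_\xi\zeta+\eps F'(f)s\zeta+O(\eps|v_\xi|+\eps^2(1+s^2))$. After multiplication by $\eps^{d-1}$, the left side thus tends to $\varrho\int(\psi\partial_\xi\zeta+\gamma\zeta)\dd z$. The right side is controlled by $\omega_\xi$ and $\omega_{-\xi}$. If $\phi\ge0$, the last sum can be dropped.
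\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:CB}]
We apply Lemma \ref{lem:chain} to the characters, and disintegrate along the lines $\ell$ parallel to $k$. For almost every $\ell$, the set $P\cap\ell$ is a finite union of intervals. On each of them, let $g$ be $k\cdot u$ minus a primitive of $ek\cdot k$ with respect to $\partial_k$. We obtain measures $\omega_\ell$ with $\int\omega_\ell(\ell)\dd\ell<\infty$ such that
$$|De^{i\theta g}|\le\omega_\ell\quad\text{for all admissible }\theta .$$
Suppose that $\omega_\ell(I)<1$ for a subinterval $I$. For almost all $a,b\in I$, the numbers $e^{i\theta(g(a)-g(b))}$ then form a subgroup of the circle within distance less than $1$ from $1$. This subgroup is trivial, so $g(a)=g(b)$. Hence $g$ is piecewise constant, with at most $\omega_\ell(\ell)$ jumps. Since $P$ has finite perimeter, it follows that $u\in GSBD^2(\T_\lambda)$, with $e(u)=\chi_Pe$.

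Put $S_0=0$. For $\xi,\xi'\in\mathcal N\cup\{0\}$ we have
$$(S_\xi-S_{\xi'})(x)\cdot(\xi-\xi')=\mathsf e_{\xi-\xi'}(T_{\xi'}x)+O(m_x^2/\delta).$$
Write the weak limit of $S_\xi$ as $e\xi+w_\xi$. By \eqref{eq:e}, $(w_\xi-w_{\xi'})\cdot(\xi-\xi')=0$, and hence $w_\xi\cdot\xi'=-w_{\xi'}\cdot\xi$. As $\mathcal N$ spans $\R^d$, this means that $w_\xi=A\xi$ with $A$ skew.
\end{proof}

\section{Lower bound}\label{sec:lower}

We keep the notation of the previous section. The set $X_M$ may contain grains other than $P$. We first show that their phases do not concentrate.

\begin{lemma}\label{lem:other}
For each grain $i\ne j$ there is a proper subgroup $H_i\subset\Lambda^*$ with the following property. If $k\notin H_i$, and $F$ is a bump supported in an interval of length $\kappa$, then $\psi\le C\kappa/\lambda$ almost everywhere on the grain $i$.
\end{lemma}

\begin{proof}
Write the lattice of the grain $i$ as $h_\eps(\eps\Lambda)$, where the rotation $R_\eps$ of $h_\eps$ is closest to $I$ in its coset. If $R_\eps\not\to I$, then Lemma \ref{lem:orient}, applied to the grain $i$, shows that $X_M$ occupies a vanishing part of it. In this case $\psi=0$ there.

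Let $R_\eps\to I$. By Definition \ref{def:conv}(ii) there is a measurable $\R^d$-valued map $\tilde u$ such that, in measure on the grain $i$,
$$f(x(z))=a_\eps(x(z))+k\cdot\tilde u(z)+o(1),\qquad a_\eps(z)=k\cdot(z-h_\eps^{-1}z)/\delta .$$
Let $H_i$ be the subgroup of those $k$ for which $|\nabla a_\eps|+|a_\eps(0)|$ is bounded, the last modulus being taken in $\Sl_{\lambda_\eps}$. It is proper by Definition \ref{def:conv}(i). After passing to a subsequence, this quantity tends to infinity for all $k\notin H_i$.

Fix $k\notin H_i$, a cube $Q$, and $b\in\R$. Consider the points of the grain in $Q$ with $|k\cdot\tilde u-b|\le\kappa$ and $F(f(x(z)))\ne0$. Up to vanishing measure, $a_\eps(z)$ is within $3\kappa+\rb\eps|\nabla a_\eps|$ of a fixed value at these points. Note that $\eps|\nabla a_\eps|=o(\lambda_\eps)$. If $|\nabla a_\eps|\to\infty$, then \eqref{eq:remez} bounds their measure by $(C\kappa/\lambda+o(1))|Q|$. If $\nabla a_\eps$ is bounded, then $|a_\eps|\to\infty$ uniformly on $Q$, and their measure tends to zero. We conclude by Lebesgue's differentiation theorem.
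\end{proof}

\begin{lemma}[Surface energy]\label{lem:surf}
For every $\xi\in V$,
$$\mu_\xi\ge\varrho c_\xi\Big((\xi\cdot\nu_P)^+\,\Hd\llcorner\partial^*P+|\xi\cdot\nu_u|\,\Hd\llcorner(J_u\cap P^1)\Big).$$
\end{lemma}

\begin{proof}
Let $\Gamma=\partial^*P\cup(J_u\cap P^1)$. We take $\nu=\nu_P$ on the first part, and orient $\nu=\pm\nu_u$ on the second part so that $\xi\cdot\nu\ge0$. By Proposition \ref{prop:structure}, $u$ has a trace $u^-$ on the side opposite to $\nu$, almost everywhere on $\Gamma$. By \cite[Theorem 4.17]{AFP}, at almost every point of $\partial^*P$ the other side is filled by the void or by a single grain $i$.

For $n\in\mathbb N$, the vectors $k^0=n\xi$ and $k^l=n\xi+k_l$, $1\le l\le d$, generate $\Lambda^*$. We can thus split $\Gamma$ into Borel sets $\Gamma_0,\dots,\Gamma_d$ as follows: on $\Gamma_l$ we have $k^l\cdot u^+\ne k^l\cdot u^-$ at the points of $J_u\cap P^1$, and $k^l\notin H_i$ at the points facing a grain $i$.

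Let $z\in\Gamma_l$ and $k=k^l$. Choose a bump equal to $1$ near $k\cdot u^-(z)$ and supported in an interval of small length $\kappa$. As $r\to0$, the functions $\psi(z+r\,\cdot)$ tend to $1$ on $\{y\cdot\nu<0\}$. On the other half-space they are asymptotically at most $C\kappa/\lambda$. This follows from the choice of $k$ at a jump, from Lemma \ref{lem:other} next to a grain, and from $\psi=0$ in the void. For almost every $z$ we also have $\int_{B_r(z)}|\gamma|=o(r^{d-1})$. Testing the last inequality of Lemma \ref{lem:chain} with $\zeta((\cdot-z)/r)$, where $0\le\zeta\le\chi_{B_1}$, gives
$$\liminf_{r\to0}r^{1-d}\omega_{qk}(B_r(z))\ge\varrho\,qk\cdot\nu\int_{\nu^\perp}\zeta\dd\Hd-C_{\zeta,k}\,\kappa/\lambda .$$
Let $\kappa\to0$, and then $\zeta\uparrow\chi_{B_1}$. By \cite[Theorem 2.56]{AFP} we obtain
$$\omega_{qk^l}\ge\varrho q(k^l\cdot\nu)^+\,\Hd\llcorner\Gamma_l .$$

In \eqref{eq:omega} we decompose $qk^l$ into $qn$ copies of $\xi$ and a number of further vectors bounded independently of $n$. For a Borel set $B\subset\Gamma$, we sum over the sets $B\cap\Gamma_l$ and divide by $qn$. This yields
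$$\varrho\int_B\Big(\xi\cdot\nu-\frac Cn\Big)^+\dd\Hd\le\frac{\mu_\xi(B)}{c_\xi}+\frac CM+\frac Cn ,$$
with $C$ independent of $M$ and $n$. Let $M,n\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gamma}{\rm(i)}]
We may assume that the energies converge to a finite limit, and we estimate the two terms in \eqref{eq:clean1}.

In the original coordinates, Lemma \ref{lem:surf} bounds $\mu$ from below by one measure on $\R^d\times\R^d$ for each grain. Its mass is the surface part of $\F_\lambda(u_j,P_j)$. These measures are mutually singular. Indeed, two grains have opposite normals on their common boundary, and each of the two measures charges only directions pointing out of its own grain. The surface energies therefore add up to at most the mass of $\mu$.

By (W1), (W3) and \eqref{eq:clean2}, we have $\delta^{-2}W(Y_x)=\frac12\mathcal Q(S(x))+o(1)|S(x)|^2$, uniformly over the complete particles of $X_M$. The form $\mathcal Q$ is nonnegative, and it vanishes on $(A\xi)_\xi$ for skew $A$. By Theorem \ref{thm:CB} and convexity, the particles in $R_jP_j$ thus contribute in the limit at least $\frac12\int_{P_j}\mathbb Ce(u_j):e(u_j)\dd z$. The grains are disjoint, so these contributions add up as well.
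\end{proof}

\section{Upper bound}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{thm:gamma}{\rm(ii)}]
Fix a nonzero skew matrix $A$, and let $g_j^\eps=R_je^{j\sqrt\delta A}$. These frames satisfy Definition \ref{def:conv}(i). With the frames fixed, the remaining conditions concern convergence in measure. By a diagonal argument and part (i), it suffices to achieve them, and the upper bound for the energy, up to an arbitrarily small error.

\step1{Reduction} For $t<1$ close to $1$, replace $P_j$ by $tP_j$. Replace $u_j$ by $u_j(\cdot/t)$ for $j\ge1$, and $u_0$ by $(u_0-\bar u)(\cdot/t)+\bar u$ on $tP_0$. The energy changes little. Since $t\overline\Omega\subset\Omega$, the new polycrystal agrees with the datum near $\R^d\setminus\Omega$. The solid volume has increased by $\kappa=(1-t^d)|E|$. Next we discard all but finitely many grains. If the number of particles is prescribed, we make this and all later changes of volume much smaller than $\kappa$.

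\step2{Opening the cracks} Fix a grain $(P,u)$ and $\beta>0$. Let $\sigma$ and $\Sigma$ be as in Proposition \ref{prop:structure}. Up to $\Hd$-measure $\beta$, the set $\Sigma\cap P^1$ agrees with a finite union of compact pieces of $C^1$ graphs with regular boundary. Removing thin slabs around these pieces from $P$, we get a set $P'$ with
$$|P\setminus P'|\le\beta,\qquad\sigma\big((P')^1\big)\le C\beta,$$
$$\Per_\varphi(P')\le\Per_\varphi(P)+2\int_{J_u\cap P^1}\varphi(\nu_u)\dd\Hd+C\beta .$$
Let $\rho_s$ be a radial mollifier, and put $\chi'=h(\chi_{P'}*\rho_s)$. Here $h$ is smooth and nondecreasing, with $h=0$ below $2/3$ and $h=1$ above $3/4$. By the coarea formula, the $\varphi$-perimeters of the superlevel sets of $\chi_{P'}*\rho_s$ have mean at most $\Per_\varphi(P')$. By lower semicontinuity, they therefore converge to this number in $L^1(0,1)$. Hence, as $s\to0$,
$$\int\varphi(\nabla\chi')\dd z\to\Per_\varphi(P'),\qquad|\{\chi'\ne\chi_{P'}\}|\to0 .$$
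At $\Hd$-almost every point outside $(P')^1$, the mollification tends to $0$ or $1/2$. Thus $\sigma(\supp\chi')\le C\beta$ for small $s$. We use the same $s$ for all grains. Since $2/3>1/2$, the sets $R_j\supp\chi_j'$ then have positive mutual distance.

\step3{Smoothing the displacement} We patch local affine approximations, in the spirit of \cite{CCdensity}. Let $N$ be the constant in \eqref{eq:KP2} for the exceptional portion $1/8$. For a cube $Q$ of a grid of small mesh $r$, let $e_Q$ be the mean of $e(u)$ on $Q^N$, and put
$$\tau_Q=r^2+Nr^{1-d}\int_{Q^N}|e(u)-e_Q|\dd z .$$
Since $e(u)\in L^2$, we have $\sum_Qr^d(\tau_Q/r)^2\to0$ on bounded sets as $r\to0$.

Call $Q$ bad if $\sigma(Q^N)>r^{d-1}/N$ or $\int_{Q^N}|e(u)|^2>r^{d-3/2}$. At most $(C\beta+o(1))r^{1-d}$ bad cubes lie within distance $Cr$ of $\supp\chi'$. We multiply $\chi'$ by a cut-off function at scale $r$ which vanishes near the tripled bad cubes, and call the product $\chi$. This raises $\int\varphi(\nabla\chi')$ by at most $C\beta+o(1)$.

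On the other cubes $\tau_Q\le Cr^{1/4}$. Applying \eqref{eq:KP2} to $u-e_Qz$, we find affine maps $b_Q$ with $e(b_Q)=e_Q$ and $|u-b_Q|\le\tau_Q$ on $\hat Q$, outside a set of measure $r^d/8$. Let $Q'$ be adjacent to $Q$. By Lemma \ref{lem:affine}, $b_{Q'}-b_Q$ has a unique small affine lift to $\R^d$, bounded by $C(\tau_Q+\tau_{Q'})$ on $\hat Q$. With these lifts, and a partition of unity $(\zeta_Q)$ subordinate to the doubled cubes, set
$$w=b_Q+\sum\nolimits_{Q'}\zeta_{Q'}(b_{Q'}-b_Q)\quad\text{on }Q .$$
The lifts are consistent by uniqueness, so $w$ is a smooth $\T_\lambda$-valued map near $\supp\chi$. On $Q$ we have $|e(w)-e_Q|\le C\sum_{Q'}\tau_{Q'}/r$, summed over $Q$ and the adjacent cubes. Thus $\|e(w)-e(u)\|_{L^2(\supp\chi)}\to0$.

Apart from cubes of vanishing total volume, $u$ is nearly constant on most of each cube. By Lemma \ref{lem:affine} the same holds for $b_Q$, with the same constant. Therefore $w\to u$ in measure. For the grain $0$ we carry out this step with $u-\bar u$, taking $b_Q=0$ if this map vanishes on $Q^N$, and then add $\bar u$. In this way $\chi_0=1$ and $w_0=\bar u$ near $\R^d\setminus\Omega$.

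\step4{Particles} With $\chi_j$ and $w_j$ fixed, and $t\in(0,1)$, let
\begin{equation}\label{eq:recovery}
X_\eps^t=\bigcup\nolimits_jg_j^\eps\{x\colon\chi_j(x)>t,\ x-\delta w_j(x)\in\eps\Lambda\}.
\end{equation}
The last condition is meaningful by \eqref{eq:regime}. For small $\eps$ the configuration is admissible, and different grains do not interact. The point $x_\xi$ adjacent to $x$ in direction $\xi$ satisfies
$$(x_\xi-x)/\eps=\xi+\delta\nabla w_j(x)\xi+o(\delta).$$
By (W3), the complete particles contribute an elastic energy of at most
$$\frac12\sum_j\int_{\supp\chi_j}\mathbb Ce(w_j):e(w_j)\dd z+o(1).$$
The mean over $t$ of the bond energy is the Riemann sum
$$\sum_j\eps^{d-1}\sum_x\sum_{\xi\in V}c_\xi\big(\chi_j(x)-\chi_j(x_\xi)\big)^+\longrightarrow\sum_j\int\varphi(\nabla\chi_j)\dd z .$$
We choose $t=t_\eps$ for which the bond energy does not exceed its mean. There are then $O(\eps^{1-d})$ incomplete particles, and by (W2) their elastic energy is $O(\eps)$. Moreover, $u_j^\eps\to w_j$ in measure on $\{\chi_j=1\}$. This proves the assertion without the constraint.

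\step5{The number of particles} In the constrained case, the configuration has a surplus of between $0$ and $2\varrho\kappa\eps^{-d}$ particles. Since $|\Omega\setminus E|>0$, for small $\kappa$ some cube in $\Omega$ of side $C\kappa^{1/d}$ contains more particles than that. We delete the surplus, in order of increasing maximum-norm distance from the center of this cube. The cost is at most $C\kappa^{(d-1)/d}+o(1)$, and $\kappa$ is arbitrarily small.
\end{proof}

\begin{remark}\label{rem:GSBD}
Let $\lambda=\infty$ and $\F_\infty(u,P)<\infty$. Steps 2 and 3 provide piecewise smooth maps $w\chi_{\{\chi>t\}}$ of bounded Griffith energy which converge to $u$ in measure. By \cite[Theorem 1.1]{CCcompact}, such a limit lies locally in the space $GSBD^2$ of \cite{DalMaso}. Conversely, the maps of that space have the slicing properties of Definition \ref{def:space}. Hence \eqref{eq:limit} has its usual meaning when $\lambda=\infty$.
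\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
(i) We use the projection argument of \cite{HKL}. Let $\zeta$ be a cut-off function with $\zeta=1$ outside $\Omega$, $\zeta=0$ on $(1-\lambda_\eps)\Omega$, and $|\nabla\zeta|\le C/\lambda_\eps$. The layer in between has volume at most $C\lambda_\eps$. The maps
$$v_l=1+\zeta\big(e^{2\pi i\,k_l\cdot\bar u/\lambda_\eps}-1\big),\qquad1\le l\le d,$$
take values in the closed unit disc. They have modulus one outside the layer, and $|\nabla v_l|\le C/\lambda_\eps$. Fix $s\in(0,1/8]$. By averaging, there are complex numbers $a_l$ with $|a_l|<1/2$ and
$$|\{|v_l-a_l|\le3s\}|\le Cs^2\lambda_\eps .$$
Let $\Pi_l$ be the projection onto the unit circle along the rays from $a_l$. Define $w$, with values in $\T_{\lambda_\eps}$, and $\chi$ by
$$e^{2\pi i\,k_l\cdot w/\lambda_\eps}=\Pi_l(v_l),\qquad\chi=\prod\nolimits_lh(|v_l-a_l|/s),$$
where now $h$ increases smoothly from $0$ on $[0,1]$ to $1$ on $[2,\infty)$. Outside $\Omega$ we have $w=\bar u$ and $\chi=1$. In $(1-\lambda_\eps)\Omega$ we have $w=0$ and $\chi=1$. Moreover $|\nabla w|\le C/s$ wherever $|v_l-a_l|\ge s/2$ for all $l$.

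Consider $X_\eps^t=\{x\colon\chi(x)>t,\ x-\delta w(x)\in\eps\Lambda\}$. Over distances $C\eps$, the maps $v_l$ vary by only $C\delta\ll s$. Hence $X_\eps^t$ is admissible, and $m_x\le C\delta/s$ for all particles. The elastic energy is at most $\F^{\rm ext}+C\lambda_\eps/s^2+o(1)$. As in Step 4, the mean over $t$ of the bond energy is at most
$$C\|\nabla\chi\|_\infty\sum\nolimits_l|\{|v_l-a_l|\le3s\}|\le Cs .$$
Take $s=\lambda^{1/3}$ if $\lambda>0$, and let $s\to0$ if $\lambda=0$.

(ii) The minimum is attained, by Theorems \ref{thm:comp} and \ref{thm:gamma}. Suppose that it equals $\F^{\rm ext}$. The tensor $\mathbb C$ is positive definite on symmetric matrices by (W2). Hence a minimizer has $P_0=\R^d$, $\Hd(J_{u_0})=0$, and $e(u_0)=0$ in $\Omega$. Then $u_0\in H^1_{\rm loc}$ is an infinitesimal rigid motion in $\Omega$, and its trace is $\bar u$.

(iii) Start from data for which the inequality in (ii) holds. Replace $\Omega$ by $t\Omega$, and $\bar u$ by $\sqrt t\,\bar u(\cdot/t)$. For every $\lambda\in(0,\infty]$, the minimum of $\F_\lambda$ for the new data is $t^{d-1}$ times the minimum of $\F_{\lambda/\sqrt t}$ for the old data. For large $t$, the claim follows from (i), (ii) and the convergence of minima.
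\end{proof}

\begin{thebibliography}{99}

\bibitem{Ambrosio} L.~Ambrosio, \emph{A new proof of the $SBV$ compactness theorem}, Calc. Var. Partial Differential Equations 3 (1995).

\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.

\bibitem{AFS} Y.~Au Yeung, G.~Friesecke, B.~Schmidt, \emph{Minimizing atomic configurations of short range pair potentials in two dimensions: crystallization in the Wulff shape}, Calc. Var. Partial Differential Equations 44 (2012).

\bibitem{BLR} M.~Blum, M.~Luby, R.~Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993).

\bibitem{BCS} A.~Braides, A.~Chambolle, M.~Solci, \emph{A relaxation result for energies defined on pairs set-function and applications}, ESAIM Control Optim. Calc. Var. 13 (2007).

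\bibitem{CCF} A.~Chambolle, S.~Conti, G.~Francfort, \emph{Korn-Poincar\'e inequalities for functions with a small jump set}, Indiana Univ. Math. J. 65 (2016).

\bibitem{CCdensity} A.~Chambolle, V.~Crismale, \emph{A density result in $GSBD^p$ with applications to the approximation of brittle fracture energies}, Arch. Ration. Mech. Anal. 232 (2019).

\bibitem{CCcompact} A.~Chambolle, V.~Crismale, \emph{Compactness and lower semicontinuity in $GSBD$}, J. Eur. Math. Soc. 23 (2021).

\bibitem{CCchar} A.~Chambolle, V.~Crismale, \emph{A characterization of generalized functions of bounded deformation}, arXiv:2502.10861.

\bibitem{CDS} V.~Crismale, L.~De Luca, R.~Scala, \emph{Approximation of topological singularities through free discontinuity functionals: the critical and super-critical regimes}, arXiv:2407.08285.

\bibitem{CF} V.~Crismale, M.~Friedrich, \emph{Equilibrium configurations for epitaxially strained films and material voids in three-dimensional linear elasticity}, Arch. Ration. Mech. Anal. 237 (2020).

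\bibitem{DalMaso} G.~Dal Maso, \emph{Generalised functions of bounded deformation}, J. Eur. Math. Soc. 15 (2013).

\bibitem{DSV} L.~De Luca, R.~Scala, N.~Van Goethem, \emph{A new approach to topological singularities via a weak notion of Jacobian for functions of bounded variation}, arXiv:2205.14746.

\bibitem{FFLM} I.~Fonseca, N.~Fusco, G.~Leoni, V.~Millot, \emph{Material voids in elastic solids with anisotropic surface energies}, J. Math. Pures Appl. 96 (2011).

\bibitem{Frank} F.~C.~Frank, \emph{Capillary equilibria of dislocated crystals}, Acta Cryst. 4 (1951).

\bibitem{Friedrich} M.~Friedrich, \emph{A derivation of linearized Griffith energies from nonlinear models}, Arch. Ration. Mech. Anal. 225 (2017).

\bibitem{FKS} M.~Friedrich, L.~Kreutz, B.~Schmidt, \emph{Emergence of rigid polycrystals from atomistic systems with Heitmann-Radin sticky disk energy}, Arch. Ration. Mech. Anal. 240 (2021).

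\bibitem{FKZ} M.~Friedrich, L.~Kreutz, K.~Zemas, \emph{From atomistic systems to linearized continuum models for elastic materials with voids}, Nonlinearity 36 (2023).

\bibitem{FKZ2} M.~Friedrich, L.~Kreutz, K.~Zemas, \emph{Geometric rigidity in variable domains and derivation of linearized models for elastic materials with free surfaces}, arXiv:2107.10808.

\bibitem{HKL} R.~Hardt, D.~Kinderlehrer, F.-H.~Lin, \emph{Existence and partial regularity of static liquid crystal configurations}, Comm. Math. Phys. 105 (1986).

\bibitem{KP} L.~Kreutz, P.~Piovano, \emph{Microscopic validation of a variational model of epitaxially strained crystalline films}, SIAM J. Math. Anal. 53 (2021).

\bibitem{KZ} L.~Kreutz, T.~Ziereis, \emph{Emergence of rigid polycrystals from atomistic systems with general interactions}, arXiv:2604.19239.

\bibitem{LM} S.~Luckhaus, L.~Mugnai, \emph{On a mesoscopic many-body Hamiltonian describing elastic shears and dislocations}, Contin. Mech. Thermodyn. 22 (2010).

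\bibitem{LW} S.~Luckhaus, J.~Wohlgemuth, \emph{Study of a model for reference-free plasticity}, arXiv:1408.1355.

\bibitem{Schmidt} B.~Schmidt, \emph{On the derivation of linear elasticity from atomistic models}, Netw. Heterog. Media 4 (2009).

\bibitem{Stroh} A.~N.~Stroh, \emph{The formation of cracks as a result of plastic flow}, Proc. Roy. Soc. London Ser. A 223 (1954).

\end{thebibliography}

\end{document}
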